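\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{trace}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Einstein metrics with universal geodesic flows]
{On left-invariant Einstein Riemannian metrics \\ with universal geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for any $n$, every compact simple Lie group of sufficiently large rank has a left-invariant Einstein metric
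whose Euler equation (the geodesic flow modulo left translations) contains all energy-conserving quadratic differential equations
in $n$ variables as restrictions to invariant linear subspaces. In particular, one Einstein metric contains the reduced geodesic
equations of all $n$-dimensional homogeneous Riemannian manifolds. It follows that a dense set of smooth flows on any closed manifold
occurs in the Euler equations of Einstein metrics, and that all but finitely many compact simple Lie groups have a left-invariant
Einstein metric with positive topological entropy and a meromorphically non-integrable Euler equation.

\vspace{2mm} \noindent 2020 Mathematics Subject Classification: 53C25, 53C30, 53D25, 37J30.

\vspace{2mm} \noindent Key words and phrases: compact Lie groups, Einstein metrics, geodesic orbit manifolds,
Euler equations, universality, topological entropy.
\end{abstract}

\maketitle

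\section{Introduction}

Manifolds are assumed to be connected, and a compact connected Lie group is called simple if its Lie algebra is simple.
We study how much the Einstein equation restricts the geodesics of a homogeneous metric.
A Riemannian metric $\rho$ is {\it Einstein} if $\operatorname{Ric}(\rho)=\lambda\rho$ for some constant~$\lambda$.
Following O.~Kowalski and L.~Vanhecke \cite{KV}, a Riemannian manifold is called {\it geodesic orbit} if each of its geodesics
is traced by a one-parameter group of isometries.

Let $G$ be a compact simple Lie group with Lie algebra $\g$, and let $\langle\cdot,\cdot\rangle$ be minus the Killing form of $\g$.
A left-invariant metric $\rho$ corresponds to an inner product $(\cdot,\cdot)=\langle A\cdot,\cdot\rangle$ on~$\g$, where $A$ is the
{\it metric endomorphism}. Its geodesics have the following classical description.

\begin{lemma}[\cite{Arn}]\label{arnold}
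A curve $\gamma(t)$ in $(G,\rho)$ is a geodesic if and only if $X=A(\gamma^{-1}\dot\gamma)$ satisfies the Euler equation
\begin{equation}\label{euler}
\dot X=[X,A^{-1}X].
\end{equation}
\end{lemma}

Thus (\ref{euler}) is the quotient of the geodesic flow by left translations. It preserves the positive definite form
$\langle X,A^{-1}X\rangle$. If $(G,\rho)$ is geodesic orbit, then each solution of (\ref{euler}) has the form $\Ad(\exp tW)X(0)$
with $W\in\g$, see \cite[Section 4]{Nik}. In this case all solutions are quasi-periodic.
\medskip

The left-invariant Einstein metrics of G.~Jensen \cite{Jen} and of J.E.~D'Atri and W.~Ziller \cite{DZ} are naturally reductive, hence
geodesic orbit. Many examples that are not naturally reductive were found later, see \cite{AMS,CS,ASS} and the references there.
Yu.G.~Nikonorov \cite{Nik} showed that an Einstein metric on $G_2$ found by I.~Chrysikos and Y.~Sakane \cite{CS} is not geodesic orbit,
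and asked which compact simple groups carry such metrics. Further groups were treated in \cite{CCD,XT}.
Recently S.~Gu and W.~Qi \cite{GQ} completed the classification of left-invariant Einstein metrics on $SU(2)\times SU(2)$;
all of them are naturally reductive.

The failure of the geodesic orbit property is compatible with very regular dynamics, as the free rigid body shows.
For homogeneous Einstein metrics, too, the available results give regularity. V.~Dragovi\'c, B.~Gaji\'c, and B.~Jovanovi\'c \cite{DGJ} proved the complete
integrability of the geodesic flows of several families of Einstein metrics on Stiefel manifolds and on the spaces
$SO(k_1+k_2+k_3)/SO(k_1)\times SO(k_2)\times SO(k_3)$. Similar results are in \cite{FJ,Jov}.
Locally homogeneous metrics with positive topological entropy are known, for instance on nilmanifolds \cite{BG}, but
we know of no such example among compact homogeneous Einstein manifolds.
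\smallskip

This leads to the following problem: {\it To determine which dynamical systems occur in the Euler equations of left-invariant Einstein metrics
on compact simple Lie groups.}
\smallskip

The restriction of (\ref{euler}) to an invariant linear subspace is a homogeneous quadratic equation that preserves a positive definite
quadratic form. We call such equations {\it conservative}. Our main result, Theorem \ref{main}, says that the Einstein condition imposes no
other restriction:
{\it for every $n$, each compact simple Lie group of sufficiently large rank has a left-invariant Einstein metric whose Euler equation
contains every conservative quadratic equation in $n$ variables.}
The embeddings are linear and exact, and one metric serves all these equations at once.

The model for this statement is a theorem of T.~Tao \cite{Tao}: every conservative quadratic equation embeds into the equations of an ideal fluid
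on a suitable compact Riemannian manifold. F.~Torres de Lizaur \cite{TL} extended this to polynomial flows on spheres and derived
the approximation of arbitrary smooth flows. We use a normal form from \cite{Tao} and the idea of the reduction in \cite{TL}.
In those papers the metric is built from the given equation. Here the metric has to solve the Einstein equation, so we encode the
dynamics in the position of a subgroup instead.
\smallskip

The plan of the paper is as follows. In Section 2 we embed all conservative quadratic equations of a given dimension into one Euler equation with
rational coefficients. In Section 3 we embed the latter into an Euler equation defined by a finite graph.
Section 4 contains the construction of the Einstein metrics. In Section 5 we show that each of them contains the equations of all graphs
of a given size, prove Theorem \ref{main}, and derive its consequences for smooth flows, entropy, and integrability.
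We close with some open questions.

\section{On conservative quadratic vector fields}

A {\it quadratic field} on a finite-dimensional real vector space $V$ is a homogeneous polynomial map $F:V\to V$ of degree two.
It is {\it conservative} if $(F(x),x)=0$ for all $x$, for some inner product on $V$.
We say that $F$ {\it embeds} into a quadratic field $F'$ on $V'$, and write $F\prec F'$, if there is an injective linear map $\iota:V\to V'$ with
$$
F'(\iota x)=\iota F(x),\qquad x\in V.
$$
Then $\iota(V)$ is invariant under the flow of $F'$, and $\iota$ takes solutions of $\dot x=F(x)$ to solutions of $\dot x=F'(x)$.
The relation $\prec$ is transitive. To prove $F\prec F'$ it is enough to have $F'(\iota x)=c\,\iota F(x)$ with a constant $c\ne0$,
because $\iota$ can then be replaced by $\iota/c$.

In Sections 2 and 3 we supply $so(d)$ with the inner product $\trace(X^TY)$. For a symmetric operator $R$ on $so(d)$ put
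$$
E_R(X)=[X,RX].
$$
Note that $E_{cR+c'\Id}=cE_R$. We call $R$ {\it rational} if it preserves the set of matrices with rational entries.

\begin{prop}\label{universal}
For every $n\ge2$ there are $d=2^m$ and a rational symmetric operator $R$ on $so(d)$ such that $F\prec E_R$ for every conservative
quadratic field $F$ on a space of dimension at most $n$.
\end{prop}

\begin{proof}
Adding constant variables and choosing a basis, we may assume that $F(x)=Q(x,x)$, where $Q$ is a symmetric bilinear map on $\R^n$
and $(Q(x,x),x)=0$ for the standard inner product. As in \cite{Tao}, we write $F$ by means of a linear map $S:\R^n\to so(n)$, namely
$$
(S(x)y,z)=\tfrac23\bigl((Q(x,y),z)-(Q(x,z),y)\bigr).
$$
Polarization gives $(Q(x,x),z)+2(Q(x,z),x)=0$, and therefore $F(x)=S(x)x$.

Fix a basis $S_1,\dots,S_M$, with integer coefficients, of the space of linear maps $\R^n\to so(n)$.
For $z=(z_0,\dots,z_M)\in V:=(\R^n)^{M+1}$, let $T(z)\in so(V)$ act on each of the $M+1$ copies of $\R^n$ by the matrix
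$S_1(z_1)+\dots+S_M(z_M)$. The quadratic field $U(z)=T(z)z$ depends only on $n$. If $S=\sum_i c_iS_i$ with $c_i\in\R$ and
$$
\iota x=(x,c_1x,\dots,c_Mx),
$$
then $T(\iota x)$ acts on each copy by $S(x)$. Hence $U(\iota x)=\iota F(x)$, so $F\prec U$.

Now choose $d=2^m>\dim V$. Regard $V$ as a coordinate subspace of $\R^d$, and let $e$ be a standard basis vector orthogonal to $V$.
Put $j(z)=ze^T-ez^T\in so(d)$. Define an operator $R_0$ by $R_0\,j(z)=-T(z)$ and $R_0=0$ on $j(V)^\perp$.
The operator $R=R_0+R_0^*$ is rational and symmetric. The image of $R_0$ lies in $so(V)$, which is orthogonal to $j(V)$,
so $R_0^*$ vanishes on $j(V)$. Thus
$$
E_R(j(z))=[T(z),j(z)]=j(T(z)z),
$$
that is, $U\prec E_R$.
\end{proof}

The next two lemmas pass from quadratic fields to general flows. They are variants of the corresponding steps in \cite{TL}.

\begin{lemma}\label{veronese}
Let $M$ be a closed submanifold of the unit sphere of $\R^q$, and let $v$ be a polynomial vector field of degree at most $D$ on $\R^q$
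that is tangent to $M$. Put $n=1+q+\dots+q^{D+1}$. Then there are a conservative quadratic field $F$ on $\R^n$ and a polynomial
embedding $\Psi:M\to\R^n$ that takes $v$ to $F$.
\end{lemma}

\begin{proof}
The matrix $\Omega(x)=v(x)x^T-xv(x)^T$ is skew-symmetric, and $\Omega(x)x=v(x)$ for $x\in M$. Put
$$
\Psi(x)=(1,x,x\otimes x,\dots,x^{\otimes(D+1)})\in\bigoplus_{i=0}^{D+1}(\R^q)^{\otimes i}=\R^n.
$$
The entries of $\Omega$ have degree at most $D+1$, so $\Omega=\omega\circ\Psi$ for a linear map $\omega:\R^n\to so(q)$.
Let $\tau:so(q)\to so(n)$ be the tensor representation. The field $F(z)=\tau(\omega(z))z$ is quadratic and conservative.
If $\dot x=\Omega(x)x$, then $\frac{d}{dt}\Psi(x)=\tau(\Omega(x))\Psi(x)=F(\Psi(x))$.
\end{proof}

\begin{lemma}\label{density}
Every closed manifold $M$ can be embedded into the unit sphere of some $\R^q$ so that the restrictions of polynomial vector fields tangent to $M$
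are $C^\infty$-dense among all smooth vector fields on $M$.
\end{lemma}

\begin{proof}
By the Nash--Tognoli theorem \cite[Chapter 14]{BCR}, $M$ is diffeomorphic to a compact nonsingular real algebraic set $Z\subset\R^{q-1}$.
Let $c$ be its codimension. For $z\in Z$, choose $c$ polynomials vanishing on $Z$ whose Jacobian matrix $J$ has rank $c$ at $z$.
Put $\delta=\det(JJ^T)$. Where $\delta\neq0$, let $P=\Id-J^T(JJ^T)^{-1}J$ be the orthogonal projection onto $\ker J$; at such points of $Z$
this kernel is the tangent space. The matrix $\delta^2P$ extends to a polynomial matrix that vanishes where $\delta=0$.
Its columns are therefore tangent to $Z$ everywhere, and they span $T_zZ$. By compactness, finitely many polynomial fields tangent to $Z$ span all
its tangent spaces.

Transfer $Z$ and these fields to the unit sphere of $\R^q$ by the inverse stereographic projection. The new fields are rational, and their
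denominators are powers of $1-x_q$, which has no zeros on the image of $Z$. Clearing denominators, we get polynomial fields $v_1,\dots,v_r$ tangent
to this image and spanning its tangent spaces. Every smooth field on it equals $\sum h_iv_i$ with smooth functions $h_i$. It remains to
approximate the $h_i$ by polynomials in the $C^\infty$ topology.
\end{proof}

\section{Euler equations defined by graphs}

Let $\mathcal G$ be a graph without loops or multiple edges on the vertices $1,\dots,a$.
Denote by $\Pi_{\mathcal G}$ the orthogonal projection of $so(a)$ that keeps the entry $X_{ij}$ when $i$ and $j$ are adjacent and replaces
it by $0$ otherwise. We show in this section that the fields $E_{\Pi_{\mathcal G}}$ contain all fields $E_R$ with rational $R$.

We need the real Clifford group, see e.g. \cite{NRS}. Let $d=2^m$ with $m\geq1$, and put
$$
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
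$$
The matrices $\pm p_1\otimes\dots\otimes p_m$ with $p_i\in\{1,\sigma_1,\sigma_3,\sigma_1\sigma_3\}$ form a group $\mathcal P\subset O(d)$.
Each of them is symmetric or skew-symmetric, and any two commute or anticommute. Taken up to sign, they form an orthogonal basis of the space
of real $d\times d$ matrices. Let $\Gamma$ be the normalizer of $\mathcal P$ in $O(d)$. Since $\mathcal P$ spans all matrices,
its centralizer in $O(d)$ is $\{\pm1\}$. Hence $\Gamma$ is finite, $|\Gamma|\geq 8$, and $\Gamma$ acts absolutely irreducibly on $\R^d$.
The Schur orthogonality relations give
\begin{equation}\label{schur}
\frac{d}{|\Gamma|}\sum_{g\in\Gamma}\trace(g^TX)\,g=X
\end{equation}
for every $d\times d$ matrix $X$. The following lemma is a form of the familiar fact that Clifford groups are $2$-designs. We give a direct proof.

\begin{lemma}\label{weights}
Let $R$ be a rational symmetric operator on $so(d)$. Then there are constants $c>0$, $c'$ and non-negative integers $w(g)=w(g^{-1})$, $g\in\Gamma$, such that
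\begin{equation}\label{wsum}
\sum_{g\in\Gamma}w(g)\trace(g^TX)\,g=cRX+c'X,\qquad X\in so(d).
\end{equation}
\end{lemma}

\begin{proof}
For $Y\in so(d)$ define the operator $P_Y$ on $so(d)$ by $P_YX=\trace(Y^TX)\,Y$, and put $g^-=(g-g^T)/2$ for $g\in\Gamma$.
For skew-symmetric $X$, the number $\trace(g^TX)$ changes sign when $g$ is replaced by $g^{-1}=g^T$. Therefore, for any function $w$ with $w(g)=w(g^{-1})$, the
left side of (\ref{wsum}) equals $\sum_g w(g)P_{g^-}X$.

The skew-symmetric elements of $\mathcal P$, up to sign, form an orthogonal basis of $so(d)$ consisting of integer matrices. Hence $R$ is a rational
linear combination of the operators $P_p$ and $P_{p+q}$, where $p,q\in\mathcal P$ are skew-symmetric.

For such $p$ we have $p^2=-1$, so the matrix $g_p=(1+p)/\sqrt2$ is orthogonal. For $q\in\mathcal P$, the conjugate $g_pqg_p^{-1}$ equals $q$ or $pq$,
according to whether $q$ commutes or anticommutes with~$p$. Thus $g_p\in\Gamma$. Now let both $p$ and $q$ be skew-symmetric.
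If they commute, then $pq$ is symmetric and $(g_pg_q)^-=(p+q)/2$. If they anticommute, then $-pq$ is skew-symmetric and
$p\,g_{-pq}=(p+q)/\sqrt2$ belongs to $\Gamma$. So $P_{p+q}$ equals $4P_{g^-}$ or $2P_{g^-}$ for some $g\in\Gamma$. Also $p^-=p$.

We conclude that $R=\sum_g w_0(g)P_{g^-}$ with rational $w_0(g)$. Since $g$ and $g^{-1}$ give the same operator, we may assume that $w_0(g)=w_0(g^{-1})$.
Multiply $w_0$ by a positive integer $c$ that clears the denominators, and add a large positive integer to all its values.
By (\ref{schur}), the last step changes the operator by a multiple of the identity.
\end{proof}

\begin{prop}\label{graph}
For every rational symmetric operator $R$ on $so(d)$, $d=2^m$, there is a graph $\mathcal G$ with at least $8$ vertices such that $E_R\prec E_{\Pi_{\mathcal G}}$.
\end{prop}

\begin{proof}
Take $w$, $c$, $c'$ from Lemma \ref{weights}, and let $C$ be an elementary abelian $2$-group of order at least $\max w$.
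Choose subsets $C_g=C_{g^{-1}}$ of $C$ with $|C_g|=w(g)$. Put
$$
\Delta=\Gamma\times C,\qquad a=|\Delta|,\qquad \Sigma=\{(g,\zeta)\in\Delta \mid \zeta\in C_g\},
$$
and let $\pi:\Delta\to\Gamma\subset O(d)$ be the projection. Then $\Sigma^{-1}=\Sigma$. Let $\mathcal G$ be the Cayley graph on $\Delta$ in which
distinct $u,v$ are adjacent if and only if $uv^{-1}\in\Sigma$.

For a function $f:\Delta\to\R$, let $L(f)$ be the $a\times a$ matrix with the entries $f(uv^{-1})$, and put $\pi(f)=\sum_uf(u)\pi(u)$.
Then $L(f)L(h)=L(f*h)$, where
$$
(f*h)(u)=\sum_v f(uv^{-1})h(v)=\sum_v f(v)h(v^{-1}u).
$$
For a $d\times d$ matrix $X$ put $f_X(u)=\frac da\trace(\pi(u)^TX)$. By (\ref{schur}), $\pi(f_X)=X$.
The two expressions for the convolution give, respectively,
$$
f_X*h=f_{X\pi(h)},\qquad h*f_X=f_{\pi(h)X}.
$$
If $X$ is skew-symmetric, then $f_X(u^{-1})=-f_X(u)$. Hence $\iota X=L(f_X)$ defines an injective linear map $so(d)\to so(a)$.

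Let $h$ be the function that equals $f_X$ on $\Sigma$ and vanishes elsewhere. Then $\Pi_{\mathcal G}\,\iota X=L(h)$, and (\ref{wsum}) gives
$\pi(h)=\frac da(cRX+c'X)$. Therefore
$$
E_{\Pi_{\mathcal G}}(\iota X)=L(f_X*h-h*f_X)=\iota[X,\pi(h)]=\frac{cd}{a}\,\iota E_R(X),
$$
as required.
\end{proof}

\section{A family of left-invariant Einstein metrics on the classical groups}

We recall the standard formula for the Ricci curvature, see \cite{PS}. Let $\g=\bigoplus_i\mathfrak p_i$ be a
$\langle\cdot,\cdot\rangle$-orthogonal decomposition, and let $d_i=\dim\mathfrak p_i$. Denote by $[i\,j\,j']$ the sum of the numbers
$\langle[e,e'],e''\rangle^2$, where $e,e',e''$ run through orthonormal bases of $\mathfrak p_i,\mathfrak p_j,\mathfrak p_{j'}$.
This symbol is symmetric in its three indices, and
\begin{equation}\label{sumrule}
\sum_{j,j'}[i\,j\,j']=d_i,
\end{equation}
since $\langle\cdot,\cdot\rangle$ is minus the Killing form. Suppose that $A=x_i\Id$ on $\mathfrak p_i$, and that the Ricci operator
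equals $\frac14 r_i\Id$ on $\mathfrak p_i$, for all $i$. In view of (\ref{sumrule}), the formula reads
\begin{equation}\label{ricci}
r_i=\frac1{d_i}\sum_{j,j'}[i\,j\,j']\,\frac{x_i^2-(x_j-x_{j'})^2}{x_ix_jx_{j'}}\,.
\end{equation}

Fix integers $a,b\ge5$ and put $k=ab$. Let $N=k+l$ with $l\ge5$, and let $\g$ be $so(N)$, $su(N)$, or $sp(N)$.
In these three cases we put, respectively,
$$
(f,\nu)=(1,-2),\quad (2,0),\quad (4,1).
$$
The splitting $N=k+l$ gives the orthogonal decomposition
$$
\g=\g_0\oplus\g_1\oplus\mathfrak z\oplus\mathfrak q.
$$
Here $\g_0$ and $\g_1$ are the diagonal blocks of sizes $k$ and $l$ of the same type as $\g$, and $\mathfrak z$ is the center of the block-diagonal
subalgebra. It is one-dimensional for $su(N)$ and zero otherwise. The off-diagonal part $\mathfrak q$ has dimension $fkl$, and
$[\mathfrak q,\mathfrak q]\perp\mathfrak q$.

Identify $\R^k$ with $\R^a\otimes\R^b$, and denote by $\mathcal S_a$ the space of real symmetric traceless $a\times a$ matrices.
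The real skew-symmetric matrices form a subalgebra $so(k)\subset\g_0$, which is the sum of
$$
\m_1=so(a)\otimes1,\qquad \m_2=so(a)\otimes \mathcal S_b,\qquad \m_3=\mathcal S_a\otimes so(b),\qquad \m_4=1\otimes so(b).
$$
Similarly,
$$
\mathcal S_k=(\mathcal S_a\otimes1)\oplus(1\otimes \mathcal S_b)\oplus(\mathcal S_a\otimes \mathcal S_b)\oplus(so(a)\otimes so(b)).
$$
Since $su(k)=so(k)\oplus{\bf i}\,\mathcal S_k$ and $sp(k)=so(k)\oplus\bigl((\mathcal S_k\oplus\R\cdot 1)\otimes\operatorname{Im}\mathbb H\bigr)$,
we get a decomposition $\g_0=\m_1\oplus\dots\oplus\m_h$, where $h=4$, $8$, or $9$.

Let $K$ be the product of $SO(a)\times SO(b)$ with $SO(l)$, $SU(l)$, or $Sp(1)\times Sp(l)$, respectively. It acts on $\g$ by conjugation, with
$Sp(1)$ represented by scalar matrices in the first block. The $K$-modules $\m_1,\dots,\m_h$, $\g_1$, $\mathfrak q$, and $\mathfrak z$ (if it is non-zero)
are irreducible. They are also pairwise inequivalent. Indeed, $\g_1$ acts non-trivially only on $\g_1$ and $\mathfrak q$, and these two modules are distinguished
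by $SO(a)$. The remaining modules correspond to different representations of $SO(a)\times SO(b)$.
Therefore, for the $K$-invariant inner product
\begin{equation}\label{metric}
(\cdot,\cdot)=\sum_{j=1}^h x_j\langle\cdot,\cdot\rangle|_{\m_j}+y\,\langle\cdot,\cdot\rangle|_{\g_1}
+z\,\langle\cdot,\cdot\rangle|_{\mathfrak z}+\langle\cdot,\cdot\rangle|_{\mathfrak q},
\end{equation}
the Ricci operator is scalar on each summand, and (\ref{ricci}) applies.

As in the constructions of \cite{Jen,DZ}, we shrink a subalgebra, here $\m_1$. The point is that the Einstein equation then forces the
coefficients on $\m_2$ and $\m_3$ to differ.

\begin{theorem}\label{einstein}
For any $a,b\ge5$ there is $N_0(a,b)$ such that, for every $N\ge N_0(a,b)$, each of the Lie algebras $so(N)$, $su(N)$, and $sp(N)$ has an
inner product {\rm(\ref{metric})} that generates a left-invariant Einstein metric and satisfies $x_2>x_3$.
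\end{theorem}

\begin{proof}
Put $s=(N+\nu)^{-1/2}$. In each of the three series, the Killing form is $N+\nu$ times a trace form that does not depend on $N$. Hence the Killing forms of $\g_0$ and $\g_1$
are the restrictions of the Killing form of $\g$ multiplied by
$$
\alpha=(k+\nu)s^2\qquad\mbox{and}\qquad (l+\nu)s^2=1-ks^2,
$$
respectively. Let $[i\,j\,j']_0$ be the symbols of the decomposition $\g_0=\bigoplus\m_j$ with respect to the Killing form of $\g_0$, and let $d_j=\dim\m_j$.
These numbers do not depend on $N$, and $[i\,j\,j']=\alpha[i\,j\,j']_0$. Up to permutations, the only non-zero symbols involving $\mathfrak q$ are,
by (\ref{sumrule}),
$$
[j\,\mathfrak q\,\mathfrak q]=(1-\alpha)d_j=ls^2d_j,\qquad [\g_1\,\mathfrak q\,\mathfrak q]=ks^2\dim\g_1,\qquad
[\mathfrak z\,\mathfrak q\,\mathfrak q]=\dim\mathfrak z.
$$
Since $[\m_1,\m_j]\subset\m_j$, we have $[1\,j\,j']_0=0$ for $j\ne j'$. Put $c_j=[1\,j\,j]_0/d_j$. This is the eigenvalue on $\m_j$ of the Casimir
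operator $-\sum\ad(e)^2$, where $e$ runs through a basis of $\m_1\cong so(a)$ that is orthonormal for minus the Killing form of $\g_0$.
As $so(a)$-modules, $\m_1$ and $\m_2$ are sums of copies of $so(a)$, while $\m_3$ is a sum of copies of $\mathcal S_a$.
The Casimir eigenvalues of these two representations are in the ratio $(a-2):a$. Thus
\begin{equation}\label{casimir}
0<c_1=c_2<c_3.
\end{equation}

Now (\ref{ricci}) and (\ref{sumrule}) give
\begin{align*}
r_1&=(1-\alpha)x_1+\alpha\Bigl(\frac{c_1}{x_1}+x_1\sum_{j\ge2}\frac{c_jd_j}{d_1x_j^2}\Bigr),\\
r_j&=(1-\alpha)x_j+\alpha\,\psi_j(x_1,\dots,x_h),\qquad j\ge2,\\
r_{\g_1}&=\frac{1-ks^2}{y}+ks^2y,\qquad\qquad r_{\mathfrak z}=z,\\
r_{\mathfrak q}&=2-y+\frac{2s^2}{fk}\Bigl(\sum_{j=1}^h d_j(y-x_j)+\frac{\dim\mathfrak z}{1-\alpha}\,(y-z)\Bigr),
\end{align*}
where
$$
\psi_j=2c_j\,\frac{2x_j-x_1}{x_j^2}+\frac1{d_j}\sum_{i,i'\ge2}[j\,i\,i']_0\,\frac{x_j^2-(x_i-x_{i'})^2}{x_jx_ix_{i'}}\,.
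$$
To obtain $r_{\mathfrak q}$, observe that it is a weighted mean of the numbers $2-x_j$, $2-z$, and $2-y$, in which $2-x_j$ has the weight
$2ls^2d_j/(fkl)$ and $2-z$ has the weight $2\dim\mathfrak z/(fkl)$.
The functions $\psi_j$ are analytic near $(0,1,\dots,1)$, and (\ref{sumrule}) for $\g_0$ shows that
\begin{equation}\label{psi}
\psi_j(0,1,\dots,1)=4c_j+(1-2c_j)=1+2c_j.
\end{equation}

We introduce new unknowns $t$ and $\xi$ by
$$
x_1=s^2t,\qquad y=1+s\xi,\qquad z=\Lambda:=\frac{1-ks^2}{y}+ks^2y .
$$
Then $r_{\g_1}=r_{\mathfrak z}=\Lambda$ and
$$
\Lambda+y-2=s^2\Bigl(\frac{\xi^2}{y}+k\Bigl(y-\frac1y\Bigr)\Bigr).
$$
Hence the remaining Einstein equations $r_1=r_j=r_{\mathfrak q}=\Lambda$ are equivalent to the system
\begin{align}
\frac{(k+\nu)c_1}{t}+s^2t\Bigl(1-\alpha+\alpha\sum_{j\ge2}\frac{c_jd_j}{d_1x_j^2}\Bigr)&=\Lambda,\label{e1}\\
(1-\alpha)x_j+\alpha\,\psi_j(s^2t,x_2,\dots,x_h)&=\Lambda,\qquad j=2,\dots,h,\label{e2}\\
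\frac{2}{fk}\Bigl(\sum_{j=1}^h d_j(y-x_j)+\frac{\dim\mathfrak z}{1-\alpha}\,(y-\Lambda)\Bigr)&=\frac{\xi^2}{y}+k\Bigl(y-\frac1y\Bigr).\label{e3}
\end{align}
These are $h+1$ equations for $t,x_2,\dots,x_h,\xi$. They depend on $N$ only through $s$, and they are analytic in $s$ at $s=0$.
For $s=0$ they become
$$
\frac{(k+\nu)c_1}{t}=1,\qquad x_j=1\quad (j\geq 2),\qquad \frac2{fk}\Bigl(d_1+\sum_{j\ge2}d_j(1-x_j)\Bigr)=\xi^2 .
$$
This system has the solution $t=(k+\nu)c_1>0$, $x_j=1$, $\xi=\sqrt{2d_1/(fk)}>0$. At this solution its Jacobian matrix is triangular with non-zero
diagonal entries. By the implicit function theorem, the solution extends to an analytic family of solutions of (\ref{e1})--(\ref{e3}) for small $s$.
For small $s>0$ all the coefficients in (\ref{metric}) are positive. So we get an Einstein metric for every sufficiently large $N$.

Finally, subtracting the equations (\ref{e2}) for $j=2$ and $j=3$, we obtain
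$$
(1-\alpha)(x_2-x_3)=\alpha\,(\psi_3-\psi_2).
$$
By (\ref{psi}) and (\ref{casimir}), $\psi_3-\psi_2$ tends to $2(c_3-c_2)>0$ as $s\to0$. Thus $x_2>x_3$ for large $N$.
\end{proof}

\section{Einstein metrics with universal geodesic flows}

We first show that one metric of the form (\ref{metric}) contains the Euler equations of all graphs on $a$ vertices.

\begin{prop}\label{allgraphs}
Let $a\geq 5$ and $b=2^a$, and let $A$ be the metric endomorphism of an inner product {\rm(\ref{metric})} with $x_2\ne x_3$.
Then, for every graph $\mathcal G$ on $a$ vertices, $E_{\Pi_{\mathcal G}}$ embeds into the field $X\mapsto[X,A^{-1}X]$ on $\g$.
\end{prop}

\begin{proof}
We use the Jordan--Wigner construction of involutions with prescribed commutation signs. On $\R^b=(\R^2)^{\otimes a}$, let $\theta_i$ act by $\sigma_1$ on the $i$-th factor,
by $\sigma_3$ on the $j$-th factor whenever $j<i$ and $j$ is adjacent to $i$, and by the identity on the other factors.
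Each $\theta_i$ is symmetric and $\theta_i^2=1$. For $i\ne j$, the matrices $\theta_i$ and $\theta_j$ anticommute if $i$ and $j$ are adjacent,
and commute otherwise. Moreover, $\trace(\theta_i\theta_j)=0$, because $\theta_i\theta_j$ acts by $\sigma_1$ on the factor with the number $\max(i,j)$.

Let $e_{ij}$ be the $a\times a$ matrix units. The matrix $\Theta=\sum_i e_{ii}\otimes\theta_i$ is orthogonal, so
$$
\iota X=\Theta\,(X\otimes1)\,\Theta^{-1}=\sum_{i,j}X_{ij}\,e_{ij}\otimes\theta_i\theta_j
$$
defines an injective homomorphism of Lie algebras $so(a)\to so(k)\subset\g$. For $i\neq j$ we have
$$
\iota(e_{ij}-e_{ji})=
\begin{cases}
(e_{ij}-e_{ji})\otimes\theta_i\theta_j\in\m_2,&\mbox{if $i$ and $j$ are not adjacent},\\
(e_{ij}+e_{ji})\otimes\theta_i\theta_j\in\m_3,&\mbox{if $i$ and $j$ are adjacent},
\end{cases}
$$
since $\theta_i\theta_j$ is symmetric and traceless in the first case and skew-symmetric in the second. Therefore
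$$
A^{-1}\iota X=\iota\Bigl(\frac1{x_2}X+\Bigl(\frac1{x_3}-\frac1{x_2}\Bigr)\Pi_{\mathcal G}X\Bigr),
\qquad
[\iota X,A^{-1}\iota X]=\Bigl(\frac1{x_3}-\frac1{x_2}\Bigr)\,\iota E_{\Pi_{\mathcal G}}(X).
$$
The constant in the last equality is not zero.
\end{proof}

\begin{theorem}\label{main}
For every $n\geq 2$ there is $r(n)$ such that each compact simple Lie group $G$ of rank at least $r(n)$ admits a left-invariant Einstein
Riemannian metric $\rho$ with the following property. For every conservative quadratic field $F$ on a space $V$ of dimension at most $n$, there is an
injective linear map $\iota:V\to\g$ such that
$$
[\iota x,A^{-1}\iota x]=\iota F(x),\qquad x\in V,
$$
where $A$ is the metric endomorphism of $\rho$. Conversely, every quadratic field that embeds in this way is conservative.
\end{theorem}

\begin{proof}
Take the operator $R$ from Proposition \ref{universal}, and for this $R$ take the graph $\mathcal G$ from Proposition \ref{graph}.
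Both depend only on $n$. Let $a$ be the number of vertices of $\mathcal G$, and put $r(n)=\max\{9,N_0(a,2^a)\}$.
If $\rank G\ge r(n)$, then $\g$ is $so(N)$, $su(N)$, or $sp(N)$ with $N\ge N_0(a,2^a)$. Let $\rho$ be the Einstein metric
of Theorem \ref{einstein} with $b=2^a$. By Propositions \ref{universal}, \ref{graph}, and \ref{allgraphs},
$$
F\prec E_R\prec E_{\Pi_{\mathcal G}}\prec\bigl(X\mapsto[X,A^{-1}X]\bigr)
$$
for every $F$ as in the statement. Conversely, if $F$ embeds by a map $\iota$, then $F$ preserves the positive definite form $\langle\iota x,\iota x\rangle$.
\end{proof}

\begin{remark}
These metrics are not geodesic orbit. Indeed, the conservative system $\dot x=y^2$, $\dot y=-xy$ has the solution
$(\tanh t,1/\cosh t)$, which is not quasi-periodic.
\end{remark}

Let $M=G'/H$ be any homogeneous Riemannian manifold, compact or not, with a reductive decomposition $\g'=\mathfrak h\oplus\m$.
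The velocities of the horizontal lifts of its geodesics are the solutions of the {\it reduced geodesic equation}
$(\dot Y,Z)=([Y,Z]_{\m},Y)$, $Z\in\m$. This equation is quadratic and conservative, so we get

\begin{corollary}
The Euler equation of the metric $\rho$ in Theorem {\rm\ref{main}} contains the reduced geodesic equation of every homogeneous Riemannian manifold
of dimension at most $n$ as the restriction to an invariant linear subspace.
\end{corollary}

Let us say that $(G,\rho)$ {\it realizes} a vector field $v$ on a closed manifold $M$ if some smooth embedding $M\to\g$ takes the integral curves of $v$,
with their parametrizations, to solutions of (\ref{euler}). Theorem \ref{main} and Lemmas \ref{veronese} and \ref{density} give

\begin{corollary}\label{flows}
{\rm 1)} For any $q$ and $D$, every compact simple Lie group of sufficiently large rank has a left-invariant Einstein metric that realizes all
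polynomial vector fields of degree at most $D$ on the sphere $S^{q-1}$.

{\rm 2)} On any closed manifold there is a $C^\infty$-dense set of vector fields $v$ with the following property: every compact simple Lie group of sufficiently large
rank {\rm(}depending on $v${\rm)} has a left-invariant Einstein metric that realizes $v$.
\end{corollary}

\begin{remark}
R.~Cardona, E.~Miranda, and D.~Peralta-Salas \cite[Theorem 4.1]{CMP} constructed a Turing complete polynomial vector field of degree $58$ on $S^{17}$.
By Corollary \ref{flows}, this field is realized by a left-invariant Einstein metric on all but finitely many compact simple Lie groups.
\end{remark}

We call the equation (\ref{euler}) {\it meromorphically integrable} if it has $\frac12(\dim\g+\rank\g)$ functionally independent first integrals that
are meromorphic on $\g^{\mathbb C}$ and commute with respect to the Lie--Poisson bracket. This includes complete integrability by polynomial integrals.

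\begin{corollary}\label{chaos}
All but finitely many compact simple Lie groups admit a left-invariant Einstein metric whose geodesic flow has positive topological entropy and whose
Euler equation is not meromorphically integrable.
\end{corollary}

\begin{proof}
There are finitely many compact simple groups of each rank. So it suffices to show that the metrics of Theorem \ref{main} have both properties when $n$ is large enough.

Let $M$ be the unit tangent bundle of a closed hyperbolic surface. By structural stability, every vector field that is $C^1$-close to its geodesic field
generates a transitive Anosov flow, and such a flow has positive topological entropy, see \cite{KH}. By Lemmas \ref{veronese} and \ref{density}, some such field is
realized by $(G,\rho)$ if $n$ is large enough. By transitivity, the image of $M$ lies in one level set of $\langle X,A^{-1}X\rangle$.
Dilations of $\g$ identify the flows on the positive level sets, up to a constant change of time. Hence (\ref{euler}) has positive entropy on the level
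$\langle X,A^{-1}X\rangle=1$. By Lemma \ref{arnold}, this flow is a factor of the geodesic flow on the unit tangent bundle of $G$, which therefore has positive entropy.

For the second property we use the extension of the Morales--Ramis theorem due to M.~Ayoul and N.T.~Zung \cite{AZ}. Suppose that a holomorphic vector field on a
complex manifold of dimension $p+q$ is one of $p$ commuting, generically independent meromorphic vector fields with $q$ functionally independent common
meromorphic first integrals. Their theorem says that the differential Galois group of the variational equation along any non-constant solution is then
virtually abelian. The same is true of its subgroup, the monodromy group. If (\ref{euler}) is meromorphically integrable, the hypothesis holds with $p=\frac12(\dim\g-\rank\g)$:
the Hamiltonian fields of the integrals commute with each other and with the Euler field, and at a generic point they span a space of dimension $p$.

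Let $n\geq 5$, and let $J_iw=e_i\times w$ for $w\in\R^3$. Then (\ref{euler}) contains the conservative system
$$
\dot x=y^2,\qquad \dot y=-xy,\qquad \dot w=(xJ_1+yJ_2)w .
$$
Consider its complex solution
$$
x=\frac{\tau^2-1}{\tau^2+1},\qquad y=\frac{2\tau}{\tau^2+1},\qquad w=0,\qquad \tau=e^t\in\mathbb C\setminus\{0,\pm{\bf i}\}.
$$
The variational equation of (\ref{euler}) along this solution has the subsystem
$$
\frac{dw}{d\tau}=\Bigl(\frac{\tau^2-1}{\tau(\tau^2+1)}\,J_1+\frac{2}{\tau^2+1}\,J_2\Bigr)w,
$$
whose monodromy group is a quotient of that of the whole variational equation. The poles $\tau=0$ and $\tau={\bf i}$ are simple, with the residues $-J_1$ and
$J_1-{\bf i}J_2$. The first residue has the eigenvalues $0,\pm{\bf i}$, and the second is nilpotent and non-zero. In both cases no two eigenvalues differ by a non-zero
integer, so the local monodromy is conjugate to the exponential of $2\pi{\bf i}$ times the residue.
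Thus the monodromy group contains a matrix $M_0$ with the eigenvalues $1,e^{\pm2\pi}$ and a unipotent matrix $M_1\ne\Id$.
Every positive power of $M_0$ has simple eigenvalues, so it commutes with no positive power of $M_1$. Hence this group is not virtually abelian, and
(\ref{euler}) is not meromorphically integrable.
\end{proof}
\medskip

The numbers $r(n)$ given by our proof are very large. In particular, the proof says nothing about the groups of small dimension singled out in \cite{Nik},
such as $SU(3)$. Also, the chaotic motions that we have found lie in proper linear subspaces of $\g$, which have measure zero. This suggests two questions.

\begin{quest}
What is the least dimension of a compact Lie group that has a left-invariant Einstein metric with positive topological entropy?
Is the entropy positive for the Chrysikos--Sakane metric on $G_2$?
\end{quest}

\begin{quest}
Can the geodesic flow of a left-invariant Einstein metric on a compact Lie group have positive entropy with respect to the Liouville measure?
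\end{quest}

\end{document}
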